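\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\advance\hoffset-20mm \advance\textwidth41mm

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathbb G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\sloppy
\title[Additive actions and effective divisors]
{Additive actions and effective divisors on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A theorem of Arzhantsev and Romaskevich says that a complete toric variety on which a unipotent group has an open orbit carries an additive action normalized by the acting torus. We give a short proof that needs no information on the automorphism group. The open orbit makes the monoid of effective divisor classes free, and the expansions of the toric divisors in its basis are the required Demazure roots. We also give short proofs of the classification and the uniqueness of normalized additive actions.
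\end{abstract}
\maketitle

\section*{Introduction}

We work over an algebraically closed field $\KK$ of characteristic zero, with additive group~$\GG_a$. A regular action of $\GG_a^n$ on an irreducible $n$-dimensional variety $X$ is called \emph{additive} if it has an open orbit. We identify such an action with its image in $\Aut(X)$, and call two actions isomorphic if their images are conjugate. When $X$ is toric, an additive action is \emph{normalized} if the acting torus $T$ normalizes this image.

The geometry of additive actions goes back to Hassett and Tschinkel~\cite{HT}; see~\cite{AZ} for a survey. The toric case was settled by Arzhantsev and Romaskevich~\cite{AR}. Their main theorem asserts that a complete toric variety admits a normalized additive action as soon as it admits some additive action, or even just an open orbit of a maximal unipotent subgroup of $\Aut(X)$. Later work on uniqueness of additive actions~\cite{Dz}, on radiant toric varieties~\cite{APS}, and on toric Fano manifolds~\cite{LM} relies on this result.

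The proof in~\cite{AR} rests on the structure theory of $\Aut(X)$ due to Demazure~\cite{De} and Cox~\cite{Cox}. A maximal unipotent subgroup is conjugated to one normalized by $T$ and is decomposed into root subgroups. Its open orbit is identified with a toric chart, and the translations of this chart are then produced one after another by iterated commutators. We know of no essentially different proof in the literature.

\smallskip

Here all these steps are replaced by a comparison of two generating sets of the monoid $\Eff(X)$ of effective divisor classes. The prime divisors outside the open unipotent orbit generate this monoid freely. The $T$-invariant prime divisors generate it as well, so the free generators occur among their classes. Expressing the other $n$ invariant divisors through these, we get $n$ linear equivalences, and the characters that realize them are the Demazure roots we need. The monoid is intrinsic to $X$, so the given action never has to be moved into a special position with respect to $T$.

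Both ingredients have predecessors. Our Lemma~\ref{free} is the version for Weil divisors and integer coefficients of the description of the effective cone in~\cite[Theorem~2.5]{HT}, and uses the same fixed point idea; for smooth projective compactifications of unipotent groups see also~\cite[Proposition~7.3]{ST}. The reading of Demazure roots as relations between divisor classes comes from~\cite[Section~4]{Cox} and is developed in~\cite{Ar,AS}. The resulting criterion in terms of the classes of invariant divisors appears in~\cite[Section~1.1]{APS}, following~\cite[Corollary~3]{Dz}, but there it is a consequence of the theorem of~\cite{AR}. For smooth projective toric varieties, Huang~\cite{Hu} related the corresponding condition on the fan to simpliciality of the effective cone. What we add is the observation that the argument of Hassett and Tschinkel gives the criterion directly, and so proves the theorem.

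\smallskip

Section~\ref{sec1} contains classical material on Demazure roots, with proofs of the facts needed for the main theorem. The new proof consists of Lemma~\ref{free} in Section~\ref{sec2} and the proof of Theorem~\ref{main} in Section~\ref{sec4}. Section~\ref{sec3} is not used there. In it we reprove the classification and the uniqueness of normalized additive actions on arbitrary toric varieties. Theorems~\ref{bij}--\ref{main} correspond to Theorems~1--3 in the preprint version of~\cite{AR}; the last one is Theorem~4.1 in the journal version.

The preprint lists one more condition in its Theorem~3, which is absent when the theorem is quoted in~\cite{Dz,APS}. We do not prove that this condition is equivalent to the others, because it is not. A counterexample is given in Section~\ref{sec5}.


\section{Translations and Demazure roots}
\label{sec1}

Let $X$ be a (normal) toric variety of dimension $n$. We identify the torus $T$ with its open orbit, and write $M$ for its character lattice, $N$ for the dual lattice, and $\Sigma$ for the fan of $X$. A cone $\sigma\in\Sigma$ gives the affine chart $U_\sigma$. Let $p_1,\ldots,p_m$ be the primitive vectors on the rays of $\Sigma$, and $D_1,\ldots,D_m$ the corresponding $T$-invariant prime divisors. We use the following textbook facts \cite[Sections~4.1 and~4.3]{CLS}. The classes $[D_i]$ generate $\Cl(X)$, and the $T$-invariant principal divisors are exactly the divisors
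\begin{equation}\label{div}
\dv(\chi^u)=\sum_{i=1}^m\langle p_i,u\rangle D_i,\qquad u\in M.
\end{equation}
In particular, $\Cl(X)$ has rank $m-n$ if $X$ is complete. For a $T$-invariant divisor $D$, the space $H^0(X,D)=\{f\in\KK(X)^\times\mid \dv(f)+D\ge0\}\cup\{0\}$ is spanned by characters.

\begin{definition}
A vector $e\in M$ is a \emph{Demazure root} with \emph{distinguished vector} $p_i$ if
\begin{itemize}
\item[(R1)] $\langle p_i,e\rangle=-1$, while $\langle p_j,e\rangle\ge0$ for $j\ne i$;
\item[(R2)] $\sigma+\QQ_{\ge0}p_i\in\Sigma$ whenever $\sigma\in\Sigma$ lies in $e^\perp$.
\end{itemize}
Following~\cite{AR}, we say that roots $e_1,\ldots,e_n$ form a \emph{complete collection} if the rays can be numbered so that $\langle p_i,e_j\rangle=-\delta_{ij}$ for $i,j\le n$.
\end{definition}

\begin{lemma}\label{r2}
For a complete fan, \textup{(R1)} implies \textup{(R2)}.
\end{lemma}

\begin{proof}
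Take $v$ in the relative interior of $\sigma$. Some cone $\sigma'\in\Sigma$ contains $v+\varepsilon p_i$ for arbitrarily small $\varepsilon>0$. It contains $v$, so $\sigma$ is a face of $\sigma'$, cut out by some $u\in(\sigma')^\vee$. It contains $p_i$, since $e$ takes a negative value on $\sigma'$. Now $u+\langle p_i,u\rangle e$ is non-negative on $\sigma'$ and cuts out the face $\sigma+\QQ_{\ge0}p_i$.
\end{proof}

Given $p\in N$ and $e\in M$ with $\langle p,e\rangle=-1$, consider the rational $\GG_a$-action
\begin{equation}\label{tr}
\chi^u\mapsto\chi^u(1+s\chi^e)^{\langle p,u\rangle},\qquad s\in\GG_a,
\end{equation}
on $X$. It is a translation: it adds $s$ to $\chi^{-e}$ and fixes every $\chi^u$ with $\langle p,u\rangle=0$.

\begin{proposition}[Demazure]\label{dem}
The action~\eqref{tr} is regular on $X$ if and only if $e$ is a Demazure root with distinguished vector $p$.
\end{proposition}

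See \cite[Th\'eor\`eme~3]{De}, \cite[Proposition~3.14]{Oda}, and \cite[Section~5 and Appendix]{AS} for a recent account. The main theorem needs only the ``if'' part, whose standard proof we recall.

\begin{proof}[Proof of the ``if'' part]
We check that~\eqref{tr} defines a morphism $\GG_a\times U_\sigma\to X$ for each $\sigma\in\Sigma$. If $p\in\sigma$ and $u\in\sigma^\vee\cap M$, then $u+ke\in\sigma^\vee$ for $0\le k\le\langle p,u\rangle$ by (R1), and the binomial formula gives a morphism to $U_\sigma$. If $p\notin\sigma$, then $\chi^e$ is regular on $U_\sigma$, and we get a morphism to $U_\sigma$ on the set where $1+s\chi^e\ne0$. At the other points $\chi^e\ne0$, so they lie in $\GG_a\times U_{\sigma\cap e^\perp}$. By (R2), this set is covered by the first case.
\end{proof}

\begin{corollary}\label{act}
A complete collection $e_1,\ldots,e_n$ defines a normalized additive action on $X$, namely $t_i\mapsto t_i+s_i$, where $t_i=\chi^{-e_i}$.
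\end{corollary}

\begin{proof}
The vectors $-e_i$ form a basis of $M$, so the $t_i$ are coordinates on $T$. The $n$ coordinate translations have the form~\eqref{tr} and hence are regular on $X$. The torus rescales the coordinates, so it normalizes the group of translations. One orbit of this group contains $T$.
\end{proof}


\section{Unipotent groups and effective divisors}
\label{sec2}

For a normal irreducible variety $X$, let $\Eff(X)\subseteq\Cl(X)$ be the monoid of classes of effective Weil divisors. If $X$ is toric, then
\begin{equation}\label{eff}
\Eff(X)=\ZZ_{\ge0}[D_1]+\ldots+\ZZ_{\ge0}[D_m].
\end{equation}
Indeed, represent an effective class by a $T$-invariant divisor $D$. The nonzero space $H^0(X,D)$ contains a character $\chi^u$, and $D+\dv(\chi^u)$ is both effective and $T$-invariant.

An open orbit of a unipotent group gives a second set of generators, cf.~\cite[Theorem~2.5]{HT}.

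\begin{lemma}\label{free}
If a unipotent group $U$ acts on a normal irreducible variety $X$ with an open orbit $W$, then the monoid $\Eff(X)$ is generated by a $\ZZ$-basis of $\Cl(X)$.
\end{lemma}

\begin{proof}
A homogeneous space of a unipotent group is an affine space~\cite{Ro}; for an additive action we simply have $W\cong\GG_a^n$. So all divisors on $W$ are principal, and all invertible functions on $W$ are constant. Hence the classes of the prime divisors $E_1,\ldots,E_r$ contained in $X\setminus W$ form a basis of $\Cl(X)$.

Suppose that the class of $E=\sum a_jE_j$ is effective. The group $U$ is connected and thus preserves each $E_j$. Therefore $H^0(X,E)$ is a nonzero submodule of the rational $U$-module $\KK[W]$. As $U$ is unipotent, this submodule contains a nonzero invariant function. Such a function is constant, so $1\in H^0(X,E)$. This means that all $a_j\ge0$.
\end{proof}


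\section{Normalized additive actions}
\label{sec3}

In this section the toric variety $X$ need not be complete.

\begin{theorem}\label{bij}
Corollary~\ref{act} gives a bijection from the set of complete collections of Demazure roots of $\Sigma$ to the set of normalized additive actions on $X$.
\end{theorem}

\begin{proof}
Let $A\subseteq\Aut(X)$ be a normalized additive action. Its open orbit $W\cong A$ is $T$-invariant and hence contains $T$. The $(n+1)$-dimensional space of affine functions
$$
L=\{f\in\KK[W]\mid a\cdot f-f\in\KK\ \text{ for all } a\in A\}
$$
is a $T$-invariant subspace of $\KK[T]$. So the characters it contains, say $1,t_1,\ldots,t_n$ with $t_i=\chi^{-e_i}$, form its basis. Thus the $t_i$ are affine coordinates on $W$, and $A$ is the group of their translations. Since the $t_i$ generate the field $\KK(X)$, the vectors $-e_i$ form a basis of $M$. By Proposition~\ref{dem}, the $e_i$ are Demazure roots whose distinguished vectors form the dual basis. So $A$ comes from a complete collection. This collection is unique, because its characters $\chi^{-e_i}$ must be the nonconstant characters in $L$.
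\end{proof}

\begin{theorem}\label{uni}
All normalized additive actions on $X$ are conjugate in $\Aut(X)$.
\end{theorem}

\begin{proof}
Let $A$ be such an action. Index its roots $e_i$ by their distinguished vectors $p_i$, and let $J\subseteq\{1,\ldots,m\}$ be the set of the remaining indices. The $e_i$ form a basis of $M$, so by~\eqref{div} the group $\Cl(X)$ is defined by the relations
$$
[D_i]=\sum_{j\in J}\langle p_j,e_i\rangle[D_j],\qquad i\notin J.
$$
The coefficients are non-negative. Hence the classes $[D_j]$, $j\in J$, form a basis of $\Cl(X)$ that generates $\Eff(X)$. They are therefore the indecomposable elements of $\Eff(X)$, each listed once.

We use the homogeneous coordinates $x_1,\ldots,x_m$ of~\cite{Cox}, with $\deg x_l=[D_l]$. By~\eqref{div}, the rule $\chi^u\mapsto\prod_l x_l^{\langle p_l,u\rangle}$ identifies $\KK(X)$ with the field of ratios of homogeneous polynomials of equal degree. Here $t_i=x_i/\mu_i$, where $\mu_i$ is the only monomial of degree $[D_i]$ in the variables $x_j$, $j\in J$. So $A$ is induced by the substitutions
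\begin{equation}\label{cox}
x_i\mapsto x_i+s_i\mu_i\quad(i\notin J),\qquad x_j\mapsto x_j\quad(j\in J).
\end{equation}

Let $A'$ be another normalized additive action, with the set $J'$. By the first paragraph, the indices $j\in J\setminus J'$ are matched bijectively with the indices $k\in J'\setminus J$ by the condition $[D_j]=[D_k]$. For such a pair, $A$ contains $x_k\mapsto x_k+sx_j$ and $A'$ contains $x_j\mapsto x_j+sx_k$. These substitutions generate $\SL_2$, and a change of sign of a variable induces an element of~$T$. Hence the transposition of $x_j$ and $x_k$ induces an automorphism of $X$. The product of these disjoint transpositions preserves degrees and takes $J$ to $J'$. By~\eqref{cox}, it conjugates $A$ to $A'$.
\end{proof}


\section{Arbitrary additive actions}
\label{sec4}

We come to the main theorem. Condition~(3) below makes sense because the automorphism group of a complete toric variety is a linear algebraic group~\cite{De,Cox}.

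\begin{theorem}\label{main}
For a complete toric variety $X$, the following are equivalent.
\begin{itemize}
\item[(1)] $X$ admits a normalized additive action.
\item[(2)] $X$ admits an additive action.
\item[(3)] A maximal unipotent subgroup of $\Aut(X)$ has an open orbit in $X$.
\item[(4)] The monoid $\Eff(X)$ is generated by a $\ZZ$-basis of $\Cl(X)$.
\item[(5)] The fan of $X$ has a complete collection of Demazure roots.
\end{itemize}
\end{theorem}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are immediate, (3) $\Rightarrow$ (4) is Lemma~\ref{free}, and (5) $\Rightarrow$ (1) is Corollary~\ref{act}.

Assume (4). The $m-n$ elements of the basis are indecomposable in $\Eff(X)$, so they occur among the generators~\eqref{eff}. Number the rays so that the basis is $[D_{n+1}],\ldots,[D_m]$. For $i\le n$, the divisor $D_i$ is linearly equivalent to a non-negative integer combination of $D_{n+1},\ldots,D_m$. Thus there is $e_i\in M$ with
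$$
\dv(\chi^{e_i})=-D_i+\sum_{j>n}a_{ij}D_j,\qquad a_{ij}\ge0.
$$
By~\eqref{div}, this says that $\langle p_j,e_i\rangle=-\delta_{ij}$ for $j\le n$ and $\langle p_j,e_i\rangle\ge0$ for $j>n$. By Lemma~\ref{r2}, the vectors $e_1,\ldots,e_n$ form a complete collection of Demazure roots, which is~(5).
\end{proof}

\begin{remark}
Lemma~\ref{free} with $U=\GG_a^n$ gives (2) $\Rightarrow$ (4) directly. So the equivalence of (1), (2), (4) and (5) uses neither the algebraicity of $\Aut(X)$ nor~\cite{Ro}.
\end{remark}


\section{Examples}
\label{sec5}

\begin{example}\label{wps}
Let $X=\PP(d_0,\ldots,d_n)$, where any $n$ of the weights have greatest common divisor~$1$. Then $\Cl(X)=\ZZ$, and the weights generate $\Eff(X)$. So $X$ admits an additive action exactly when some weight equals $1$, in agreement with~\cite{AR}.
\end{example}

\begin{example}
Let $G\subseteq\Aut(X)$ be the product of the unipotent radical and the semisimple part. The additional condition in Theorem~3 of the preprint version of~\cite{AR} is that $G$ has an open orbit in $X$. It follows from~(3), since $G$ contains every unipotent subgroup. The converse fails for $X=\PP(2,2,3,3)$.

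Indeed, $\SL_2\times\SL_2$ acts on $\KK^2\oplus\KK^2$ with an open orbit, and this action descends to $X$. The group is generated by unipotent subgroups, so its image lies in $G$, and $G$ has an open orbit. But $X$ has no additive action by Example~\ref{wps}. One can also see directly that (3) fails: by~\cite[Section~4]{Cox} the identity component of $\Aut(X)$ is $(\GL_2\times\GL_2)/\KK^\times$, whose maximal unipotent subgroups have dimension $2<\dim X$. This variety is among the threefolds classified in~\cite[Theorem~1]{AS}.
\end{example}

\begin{example}
The implication (4) $\Rightarrow$ (2) needs completeness. Let $X$ be $\PP^2$ without its three $T$-fixed points. Then $\Eff(X)=\ZZ_{\ge0}\subseteq\ZZ=\Cl(X)$. An open subset of $\PP^2$ isomorphic to $\KK^2$ is the complement of a line, and no line passes through all three points. Hence $X$ admits no additive action.
\end{example}


\end{document}
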